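# Minimal norm Hankel operators by completing a square

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brevig proved that minimal norm Hankel operators on the polydisc are preserved under products of symbols in separate variables, and under sums of such symbols when they vanish at the origin. We give a short, self-contained proof, in which the statement about sums follows by completing a square. We also reprove his characterization in one variable without inner–outer factorization. Finally, averaging over roots of unity replaces the matrix computations behind his lower bound for the Nehari constant, and improves that bound from $(1.160\ldots)^{d/2}$ to $(\pi/2)^{d/2}$ for even $d$.

## 1. Introduction

Let $1\le d\le\infty$. Write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\mathbb T^d)$. Polynomials are always analytic, and multi-indices are nonnegative and finitely supported. Let $P$ and $\overline P$ be the orthogonal projections onto $H^2=H^2(\mathbb T^d)$ and onto its complex conjugate.

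The Hankel operator with symbol $\varphi\in H^2$ is defined on polynomials by
$$
H_\varphi f=\overline P(\overline\varphi f)=\sum_\alpha\langle z^\alpha f,\varphi\rangle\,\overline z^{\,\alpha}. \tag{1}
$$
Equivalently, $\langle H_\varphi f,\overline g\rangle=\langle fg,\varphi\rangle$ for all polynomials $f,g$. Since $H_\varphi1=\overline\varphi$, we always have $\|H_\varphi\|\ge\|\varphi\|$. Call $\varphi$ *minimal* if equality holds.

Our main subject is the first main result of [3].

**Theorem 1** (Brevig [3, Theorem 2]). *Let $\varphi_1,\varphi_2\in H^2(\mathbb T^d)$ be minimal and depend on separate variables.*

*(a) The product $\varphi_1\varphi_2$ is minimal.*

*(b) If $\varphi_1(0)=\varphi_2(0)=0$, then $\varphi_1+\varphi_2$ is minimal.*

Minimal symbols are used to bound the Nehari constant from below. This is the least $C_d\in[1,\infty]$ such that
$$
\inf\{\|\psi\|_\infty:P\psi=\varphi\}\le C_d\|H_\varphi\|
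$$
for every nonzero $\varphi\in H^2(\mathbb T^d)$.

### Previous results and proofs

Ortega-Cerdà and Seip [5] treated the symbols $\prod_j(z_{2j-1}+z_{2j})$ by the Schur test. They obtained $C_d\ge(\pi^2/8)^{d/4}$ for even $d$. Brevig [3, Theorem 5] improved this to
$$
C_d\ge\Big(\frac{5\pi}{\pi+6\sqrt3}\Big)^{d/2}. \tag{2}
$$
This is the best earlier bound I know, and it is the best one quoted in the recent paper [1].

The only earlier proof of Theorem 1 that I know is in [3]. Part (a) is deduced there from a product formula of Brevig and Perfekt [4, Lemma 2], with a reference to Søvik [6] for a simpler proof of that formula.

Part (b) is deduced from the inequality
$$
\|H_{\varphi_1+\varphi_2}\|^2\le\|H_{\varphi_1}\|^2+\|H_{\varphi_2}\|^2, \tag{3}
$$
stated in [3, Lemma 7] for all bounded Hankel operators whose symbols depend on separate variables and vanish at $0$. The proof decomposes a test function along $\varphi_1$, $\varphi_2$ and their orthogonal complement.

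In the arXiv version of [3], that computation tacitly uses the identity $H_{\varphi_j}\varphi_j=\|\varphi_j\|^2$. The identity fails in general: $\varphi=z+z^2$ gives $H_\varphi\varphi=2+\overline z$. It does hold for minimal symbols, by (5) below. So that argument needs one further step to prove (b), and it does not prove (3) in general.

Brevig [3, Theorem 1] also showed that the minimal symbols for $d=1$ are the constant multiples of inner functions. Bampouras and Brevig [2] later gave a shorter derivation by duality. Both proofs rest on inner–outer factorization.

### What is new

1. **A direct proof of Theorem 1(b)** (Section 2). It needs neither the decomposition along the symbols nor any information about $H_{\varphi_j}\varphi_j$. It also establishes (3) in full generality. Part (a) is the standard tensor product argument, which is included so that the whole proof uses no outside result.
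2. **A proof of the one-variable theorem without factorization or duality** (Section 3). It consists of applying $H_\varphi$ to $\varphi$.
3. **The bound $C_d\ge(\pi/2)^{\lfloor d/2\rfloor}$** (Section 5). The proof uses no block decomposition and computes no matrix norm. The two earlier bounds are its first two nontrivial cases.

Section 4 recovers Brevig's explicit counterexample without the quantitative $H^q$ estimate used in [3].

## 2. Proof of Theorem 1

Formula (1) shows the following.

> $(*)$ If $\varphi$ does not depend on $z_i$, then $H_\varphi$ annihilates every monomial containing $z_i$, and $H_\varphi f$ does not depend on $z_i$.

In particular, unused variables do not affect $\|H_\varphi\|$.

Write $z=(x,y)$, where $\varphi_1$ depends only on $x$ and $\varphi_2$ only on $y$. Put $H_j=H_{\varphi_j}$ and $M_j=\|H_j\|$.

**Proof of (b).** Let $f$ be a polynomial with $\|f\|=1$. Let $f_1$ be the sum of its nonconstant terms in $x$ alone, and $f_2$ the sum of its nonconstant terms in $y$ alone. Put $t_j=\|f_j\|$.

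By $(*)$, we have $H_1f=H_1(f-f_2)$ and $H_2f=H_2(f-f_1)$, where $\|f-f_j\|^2=1-t_j^2$.

Also by $(*)$, only the constant terms of $H_1f$ and $H_2f$ contribute to their inner product. Since $\varphi_j(0)=0$, the constant term of $H_jf$ is $\langle f,\varphi_j\rangle=\langle f_j,\varphi_j\rangle$, which has modulus at most $M_jt_j$. Therefore
$$
\begin{aligned}
\|H_1f+H_2f\|^2
&\le M_1^2(1-t_2^2)+M_2^2(1-t_1^2)+2M_1M_2t_1t_2\\
&=M_1^2+M_2^2-(M_1t_2-M_2t_1)^2.
\end{aligned}\tag{4}
$$
This proves (3), without using minimality. For minimal symbols, $M_1^2+M_2^2=\|\varphi_1+\varphi_2\|^2$ because $\varphi_1\perp\varphi_2$. ∎

**Proof of (a).** By (1),
$$
H_{\varphi_1\varphi_2}(x^\alpha y^\beta)=(H_1x^\alpha)(H_2y^\beta).
$$
So $H_{\varphi_1\varphi_2}$ acts on a polynomial by applying $H_1$ in $x$ with $y$ fixed, and then $H_2$ in $y$ with $x$ fixed. By Fubini's theorem, these steps multiply the $L^2$ norm by at most $M_1$ and $M_2$, respectively. Hence
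$$
\|H_{\varphi_1\varphi_2}\|\le M_1M_2=\|\varphi_1\|\|\varphi_2\|=\|\varphi_1\varphi_2\|. \qquad ∎
$$

This completes the proof of the main theorem. The remaining sections treat the other theorems in the introduction of [3].

## 3. One variable

**Theorem 2** ([3, Theorem 1]). *A function $\varphi\in H^2(\mathbb T)$ is minimal if and only if it is a constant multiple of an inner function.*

**Proof.** Let $\varphi$ be minimal, for the moment in any dimension. Since $H_\varphi$ is bounded, (1) extends by continuity to all $f\in H^2$. Taking $f=\varphi$ gives
$$
\sum_\alpha|\langle z^\alpha\varphi,\varphi\rangle|^2=\|H_\varphi\varphi\|^2\le\|\varphi\|^4.
$$
The term $\alpha=0$ already equals $\|\varphi\|^4$. Hence
$$
\int_{\mathbb T^d}z^\alpha|\varphi|^2=0\qquad(\alpha\ne0). \tag{5}
$$
If $d=1$, then (5) and its complex conjugate show that all nonconstant Fourier coefficients of $|\varphi|^2\in L^1$ vanish. So $|\varphi|$ is constant almost everywhere.

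Conversely, if $|\varphi|$ is constant, then $\|H_\varphi f\|\le\|\overline\varphi f\|=\|\varphi\|\|f\|$. ∎

## 4. The explicit counterexample

**Theorem 3** ([3, Theorem 3]). *On $\mathbb T^\infty$, let*
$$
u_k=\prod_{j=(k-1)k/2+1}^{k(k+1)/2}\frac{z_{2j-1}+z_{2j}}{\sqrt2},
\qquad
\varphi=\frac{\sqrt6}{\pi}\sum_{k=1}^\infty\frac{u_k}{k}.
$$
*Then $\|H_\varphi\|=\|\varphi\|=1$, but for $2<p\le\infty$ no $\psi\in L^p(\mathbb T^\infty)$ satisfies $P\psi=\varphi$.*

**Proof.** The $u_k$ are orthonormal, so $\|\varphi\|=1$. Each coordinate function is minimal, so the partial sums of the series are minimal by Theorem 1. Passing to the limit gives $|\langle fg,\varphi\rangle|\le\|f\|\|g\|$ for all polynomials $f,g$. Thus $\|H_\varphi\|=1$.

Suppose that $\psi\in L^p$ and $P\psi=\varphi$. Let $q<2$ be the exponent conjugate to $p$. Since $|u_1|$ is not constant, Hölder's inequality is strict and gives $r:=\|u_1\|_q<\|u_1\|_2=1$. The function $u_k$ is a product of $k$ copies of $u_1$ in separate variables, so
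$$
\frac{\sqrt6}{\pi k}=\langle u_k,\psi\rangle\le\|u_k\|_q\|\psi\|_p=r^k\|\psi\|_p.
$$
This is false for large $k$. ∎

## 5. The Nehari constant

**Theorem 4.** *For $2\le d<\infty$, we have $C_d\ge(\pi/2)^{\lfloor d/2\rfloor}$.*

The idea is that a homogeneous polynomial of degree $N-1$ in two variables behaves like an inner function as soon as it is unimodular on $N$ equally spaced circles.

**Proof.**

*Step 1: an averaging formula.* Fix $N\ge2$ and let $W=\{w\in\mathbb T:w^N=-1\}$. Let $\mu$ be the distribution of $(w\zeta,\zeta)$, where $w\in W$ and $\zeta\in\mathbb T$ are independent and uniform. For polynomials $u,v$ of total degree less than $N$,
$$
\int u\overline v\,d\mu=\langle u,v\rangle. \tag{6}
$$
In fact (6) holds for every polynomial $u$, provided $\deg v<N$. To check this, take $u=z^\alpha$ and $v=z^\beta$. The average over $\zeta$ vanishes unless $|\alpha|=|\beta|$. In that case $|\alpha_1-\beta_1|<N$, so the average over $w$ vanishes unless $\alpha=\beta$.

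*Step 2: a minimal symbol.* Let
$$
D(z)=\sum_{j=0}^{N-1}z_1^jz_2^{N-1-j},
$$
so that $D(w,1)=2/(1-w)\ne0$ for $w\in W$. By Lagrange interpolation, there is a homogeneous polynomial $\varphi$ of degree $N-1$ with $\varphi(w,1)=D(w,1)/|D(w,1)|$ for all $w\in W$. By homogeneity, $\varphi=D/|D|$ on the support of $\mu$.

Formula (6) gives $\|\varphi\|=1$. For polynomials $f,g$ of degree less than $N$, it also gives
$$
|\langle fg,\varphi\rangle|\le\int|fg|\,d\mu\le\|f\|_{L^2(\mu)}\|g\|_{L^2(\mu)}=\|f\|\|g\|.
$$
Terms of higher degree in $f$ or $g$ do not contribute to $\langle fg,\varphi\rangle$. Hence $\|H_\varphi\|=1$.

*Step 3: testing against $D$.* Put $s_j=1/\sin\frac{(2j-1)\pi}{2N}$ for $1\le j\le N$. These are the values of $|D(w,1)|$ on $W$. Define
$$
A_N:=\langle D,\varphi\rangle=\int|D|\,d\mu=\frac1N\sum_{j=1}^Ns_j,
\qquad
L_N:=\|D\|_1=\frac2\pi\int_0^{\pi/2}\frac{|\sin Nt|}{\sin t}\,dt.
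$$
Let $n=\lfloor d/2\rfloor$, and put
$$
\Phi=\prod_{i=1}^n\varphi(z_{2i-1},z_{2i}),\qquad F=\prod_{i=1}^nD(z_{2i-1},z_{2i}).
$$
By Theorem 1(a), $\|H_\Phi\|=1$. If $\psi$ is bounded and $P\psi=\Phi$, then $A_N^n=\langle F,\psi\rangle\le L_N^n\|\psi\|_\infty$. Thus
$$
C_d\ge(A_N/L_N)^n. \tag{7}
$$

*Step 4: the limit.* Let $N$ be even. By symmetry and the inequality $\sin t\le t$,
$$
A_N=\frac2N\sum_{j=1}^{N/2}s_j\ge\frac4\pi\sum_{j=1}^{N/2}\frac1{2j-1}\longrightarrow\infty.
$$
To estimate $L_N$, split $[0,\pi/2]$ into the intervals $I_j=[j\pi/N,(j+1)\pi/N]$ with $0\le j<N/2$. On $I_0$ the integrand is at most $N$. For $j\ge1$, we have $1/\sin t\le s_j$ on $I_j$, and $\int_{I_j}|\sin Nt|\,dt=2/N$. Therefore
$$
L_N\le2+\frac2\pi A_N.
$$
Letting $N\to\infty$ through even integers in (7) proves the theorem. ∎

**Remark (the earlier bounds).** For $N=2$ we have $A_2=\sqrt2$ and $L_2=4/\pi$, so (7) is the bound of Ortega-Cerdà and Seip. For $N=3$ we have $A_3=5/3$ and $L_3=1/3+2\sqrt3/\pi$, so (7) is exactly (2). The product and testing scheme in Step 3 comes from [5] and [3]. Formula (6) is the classical orthogonality relation for roots of unity. The new ingredient is its use to construct minimal symbols of every degree.

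**Remark (homogeneous symbols).** The block decomposition [3, Theorem 4] was not needed above, but it can be read off from (1). The matrix of $H_\varphi$ has entries $\langle z^{\alpha+\beta},\varphi\rangle$. If $\varphi$ is $m$-homogeneous, these vanish unless $|\alpha|+|\beta|=m$. So $H_\varphi$ annihilates all degrees above $m$, and is otherwise the orthogonal sum of blocks sending degree $k$ to conjugate degree $m-k$, for $0\le k\le m$. The conjugate transpose of block $k$ is block $m-k$ for the symbol $\overline{\varphi(\overline z)}$. This is essentially Brevig's argument, and no simplification is claimed for it.

## References

[1] K. Bampouras, *Failure of Nehari's theorem for multiplicative Hankel forms in Schatten classes II*, arXiv:2610.06728 (2026).

[2] K. Bampouras and O. F. Brevig, *Norm attaining vectors and Hilbert points*, arXiv:2310.20346 (2023).

[3] O. F. Brevig, *Minimal norm Hankel operators*, Proc. Amer. Math. Soc. **150** (2022), 4383–4391; arXiv:2107.01680. Numbering refers to the arXiv version.

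[4] O. F. Brevig and K.-M. Perfekt, *Failure of Nehari's theorem for multiplicative Hankel forms in Schatten classes*, Studia Math. **228** (2015), 101–108.

[5] J. Ortega-Cerdà and K. Seip, *A lower bound in Nehari's theorem on the polydisc*, J. Anal. Math. **118** (2012), 339–342.

[6] Ø. Søvik, *Hankel forms and Nehari's theorem*, Master's thesis, NTNU, 2017, Lemma 4.4 (as cited in [3]).
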